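\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\ddot{\C}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Ubar}{\overline{U}_q^{H}\slt}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\blk}{\mathscr{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\w}{\mathsf{w}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alg}{\mathbb{A}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Projective modules over the unrolled quantum group of $\slt$]{A short route to the projective modules over the unrolled quantum group of $\slt$}
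\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Costantino, Geer and Patureau-Mirand, of the indecomposable projective weight modules over unrolled quantum $\slt$ and of the morphisms between them. An explicit functor identifies each summand of the category of weight modules either with graded vector spaces or with graded modules over the exterior algebra on two generators. The projective modules become the free modules, and their morphisms become right multiplications.
\end{abstract}

\maketitle

\section{Introduction}

The unrolled quantum group $\Ubar$ is a version of quantum $\slt$ at a $2r$-th root of unity in which $E^r=F^r=0$ and $K$ has a logarithm $H$. Its category $\cat$ of weight modules is not semi-simple. Costantino, Geer and Patureau-Mirand \cite{CGP} classified the indecomposable projective objects of $\cat$ and determined the algebras formed by the maps between them. These results underlie the TQFTs of \cite{BCGP} and the comparisons with vertex algebras in \cite{ACK,CLR}.

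The proof in \cite{CGP} has several stages. It establishes a polynomial relation of degree $r$ for the Casimir element, works out by induction the submodule generated by a ``dominant'' vector, and checks that the resulting formulas define a module $P_i$. It then shows that $P_i$ is projective, and composes maps in an explicit basis. Generic semi-simplicity needs its own argument, and the projectivity of the simple modules $V_{kr}$ is obtained from the braiding and a Hopf link evaluation.

Here all these stages are replaced by one observation. Fix a generalized eigenvalue of the Casimir element. Then $E$ and $F$ are invertible between neighboring weight spaces, except at certain \emph{walls}, and any $r$ consecutive steps cross the same number $d\le2$ of walls. Contracting the invertible steps leaves two operators $e$ and $f$, and turns the defining relations into
\[
ef+fe=0,\qquad e^d=f^d=0.
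\]
This is Theorem \ref{T:equiv}. From it we read off the classification (Section \ref{S:proj}, which covers Theorem 5.2, Lemma 5.3 and Propositions 6.1 and 6.2 of \cite{CGP}) and the morphisms (Section \ref{S:alg}, which covers Proposition 7.1 and Theorem 7.2). The proofs use only linear algebra and quote no outside result. We do not discuss modified traces or the non semi-simple tensor product decompositions of \cite{CGP}.

The idea of contracting invertible steps is not new. It goes back to Gabriel's description of weight modules over the Lie algebra $\slt$ (see \cite[Chapter 3]{Ma}). Drozd, Guzner and Ovsienko \cite{DGO} developed it for generalized Weyl algebras, where walls are called breaks; see also \cite{MV}. In our situation the weight modules of \cite{DGO} have a diagonalizable Casimir element, which excludes the modules $P_i$. The shape of the answer is also known. For the restricted quantum group it is the basic algebra studied in \cite{Su,Xi,FGST} (see the summary in \cite{KS}), and it can be reached through explicit primitive idempotents \cite{Ar}. The non semi-simple blocks of $\cat$ are characterized in \cite{ACK}, starting from the results of \cite{CGP}. What we add is a direct derivation, in which the description of the blocks comes first and the projective modules follow from it. We also choose signs so that tensoring with a one dimensional module is a plain shift of degree, which gives the endomorphism algebras without further computation.

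\section{The unrolled quantum group and its weight modules}

Let $r\ge2$ be an integer. For $y\in\C$ put $q^y=\exp(\pi\sqrt{-1}\,y/r)$, $\{y\}=q^y-q^{-y}$ and $[y]=\{y\}/\{1\}$. Thus $[y]=0$ exactly when $y\in r\Z$. Put also $[n]!=[1][2]\cdots[n]$ and $\Cp=(\C\setminus\Z)\cup r\Z$.

The algebra $\Ubar$ has generators $E,F,H,K^{\pm1}$, and a weight module is a module on which $H$ is diagonalizable and $K=q^H$. We need only the following concrete form of this definition. An object of $\cat$ is a finite dimensional space $V=\bigoplus_{\lambda\in\C}V(\lambda)$ with operators $E$ and $F$ of degrees $2$ and $-2$ such that
\begin{equation}\label{E:rel}
EF-FE=[\lambda]\ \text{ on }V(\lambda),\qquad E^r=F^r=0.
\end{equation}
Morphisms preserve weights and commute with $E$ and $F$. On a tensor product, weights add, $E$ acts as $1\otimes E+E\otimes K$, and $F$ acts as $K^{-1}\otimes F+F\otimes1$. The character of $V$ is $\chi(V)=\sum_\lambda\dim V(\lambda)X^\lambda$, and we write $[n]_X=X^{n-1}+X^{n-3}+\dots+X^{1-n}$.

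For $k\in\Z$, the module $\C^H_{kr}$ is $\C$ placed in weight $kr$. So $\C^H_{kr}\otimes V$ is $V$ with its weights raised by $kr$, with the same $E$, and with $F$ multiplied by $(-1)^k$. We identify $\C^H_{kr}\otimes\C^H_{mr}$ with $\C^H_{(k+m)r}$ by $1\otimes1\mapsto1$.

For $\alpha\in\C$, the module $V_\alpha$ has a basis $v,Fv,\dots,F^{r-1}v$, where $v$ has weight $\alpha+r-1$ and $Ev=0$. It is called \emph{typical} if $\alpha\in\Cp$. Note that $\chi(V_\alpha)=X^\alpha[r]_X$ and $\C^H_{kr}\otimes V_0\simeq V_{kr}$.

\section{The Casimir element and the decomposition of $\cat$}

\subsection{Walls and chambers}
Let $z_\mu=(q^\mu+q^{-\mu})/\{1\}^2$. Then
\begin{equation}\label{E:z}
z_a-z_\mu=\Big[\frac{a+\mu}2\Big]\Big[\frac{a-\mu}2\Big],\qquad z_{-\mu}=z_\mu,\qquad z_{\mu+r}=-z_\mu.
\end{equation}
In particular $z_{\lambda+1}-z_{\lambda-1}=[\lambda]$. So the first relation in \eqref{E:rel} says that $FE+z_{\lambda+1}=EF+z_{\lambda-1}$ on $V(\lambda)$. This common value is the Casimir operator $C$. We think of $\mu\in\C$ as an \emph{edge} joining the weights $\mu-1$ and $\mu+1$. Then, on every edge,
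\begin{equation}\label{E:edge}
\text{both composites of }\ V(\mu-1)\ \underset{F}{\overset{E}{\rightleftarrows}}\ V(\mu+1)\ \text{ equal }\ C-z_\mu.
\end{equation}
It follows that $C$ commutes with $E$, with $F$ and with all morphisms. Hence $\cat$ is the direct sum of its \emph{components} $\cat_{g,c}$, for $g\in\C/2\Z$ and $c\in\C$. Here $\cat_{g,c}$ consists of the modules with weights in $g$ on which $C-c$ is nilpotent.

Fix $g$ and $c$. An edge $\mu\in g+1$ is a \emph{wall} if $z_\mu=c$. Since $z_{\mu+2r}=z_\mu$, any $r$ consecutive edges include the same number $d$ of walls. By \eqref{E:edge}, on a module of $\cat_{g,c}$ the maps $E$ and $F$ are bijective along each edge that is not a wall. If $d=0$, then $E^r=0$ forces $\cat_{g,c}=0$. Otherwise let $a$ be a wall. By \eqref{E:z}, the walls are the elements of $a+2\Z$ that are congruent to $\pm a$ modulo $2r$. Therefore
\begin{equation}\label{E:d}
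d=1\ \text{ if }a\in\Cp,\qquad d=2\ \text{ if }a\in\Z\setminus r\Z.
\end{equation}
The walls cut $g$ into finite strings of weights, which we call \emph{chambers}. We number them consecutively in increasing order, as $R_n$ with $n\in\Z$.

\subsection{Contracting the chambers}
For $d\in\{1,2\}$ consider the graded algebra
\[
\Lambda^{(d)}=\C\langle e,f\rangle/(ef+fe,\ e^d,\ f^d),\qquad \deg e=1,\quad\deg f=-1.
\]
Thus $\Lambda^{(1)}=\C$, and $\Lambda:=\Lambda^{(2)}$ is the exterior algebra with basis $1,e,f,ef$. Graded modules are always finite dimensional, and their morphisms have degree $0$. On a graded $\Lambda^{(d)}$-module $M$, let $x$ be the operator equal to $(-1)^nef$ on $M_n$. Its products with $e$ and $f$ vanish on both sides, and $x^2=0$.

Define $\Theta(M)$ by placing a copy of $M_n$ at every weight of $R_n$, and by setting
\begin{equation}\label{E:Theta}
\begin{array}{lll}
E=\Id,&F=x+c-z_\mu&\text{on an edge $\mu$ inside a chamber,}\\[2pt]
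E=e,&F=(-1)^nf&\text{on the wall between $R_{n-1}$ and $R_n$.}
\end{array}
\end{equation}
A morphism of graded modules acts on each copy in the obvious way.

\begin{theo}\label{T:equiv}
If $\cat_{g,c}$ has $d\ge1$, then $\Theta$ is an equivalence from the category of graded $\Lambda^{(d)}$-modules to $\cat_{g,c}$. The Casimir operator of $\Theta(M)$ is $c+x$.
\end{theo}

\begin{proof}
\emph{$\Theta(M)$ lies in $\cat_{g,c}$.} On each edge $\mu$, both composites of $E$ and $F$ equal $x+c-z_\mu$. This is clear inside a chamber. On a wall we have $c=z_\mu$, and the composites are $(-1)^nef=x$ on $M_n$ and $(-1)^nfe=x$ on $M_{n-1}$. Hence $EF-FE=z_{\lambda+1}-z_{\lambda-1}=[\lambda]$ in weight $\lambda$, and $C=c+x$. Since $r$ consecutive steps cross exactly $d$ walls, on each weight space we have
\begin{equation}\label{E:power}
E^r=e^d,\qquad F^r=\pm f^d\prod_\mu(x+c-z_\mu),
\end{equation}
where $\mu$ runs over the $r-d$ other edges crossed. So $E^r=F^r=0$.

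\emph{$\Theta$ is fully faithful.} A weight preserving map $\Theta(M)\to\Theta(M')$ commutes with $E$ inside the chambers if and only if it comes from a single map $M_n\to M'_n$ for each $n$. It then commutes with $E$ and $F$ on the walls if and only if these maps commute with $e$ and $f$. In that case they commute with $x$, and hence with $F$ inside the chambers.

\emph{$\Theta$ is essentially surjective.} Let $V\in\cat_{g,c}$. Use the bijections $E$ to identify all the spaces $V(\lambda)$ with $\lambda\in R_n$ with one space $M_n$. The nilpotent operator $C-c$ commutes with $E$, so it induces one operator $x$ on $M_n$. By \eqref{E:edge}, the first line of \eqref{E:Theta} holds. Define $e$ and $f$ by the second line; they commute with $x$. Applying \eqref{E:edge} to the two walls of $R_n$ gives
\[
(-1)^nef=x=(-1)^{n+1}fe\quad\text{on }M_n,
\]
so $ef+fe=0$. Finally, \eqref{E:power} holds as before, and its factors $x+c-z_\mu$ are invertible. So $E^r=F^r=0$ gives $e^d=f^d=0$, and $V\simeq\Theta(M)$.
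\end{proof}

\section{Simple and projective modules}\label{S:proj}

For a graded module $M$, let $M\sh k$ be the same module regraded by $M\sh k_n=M_{n-k}$. We regard $\C$ as the trivial module in degree $0$.

\begin{lemma}\label{L:free}
Up to isomorphism, the simple graded $\Lambda^{(d)}$-modules are the $\C\sh k$, and the indecomposable projective ones are their projective covers $\Lambda^{(d)}\sh k$. Evaluation at $1$ gives $\Hom(\Lambda^{(d)}\sh k,M)=M_k$.
\end{lemma}

\begin{proof}
The last statement is clear, and shows that $\Lambda^{(d)}\sh k$ is projective. The ideal $\m=(e,f)$ is nilpotent with quotient $\C$. So it kills every simple module, and it is the only maximal submodule of $\Lambda^{(d)}\sh k$, which is therefore indecomposable. For any $M$, lifting a homogeneous basis of $M/\m M$ gives a surjection onto $M$ from a free module. If $M$ is projective, the kernel $N$ is a direct summand with $N=\m N$. Hence $N=0$ and $M$ is free.
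\end{proof}

\subsection{Typical modules}

\begin{theo}\label{T:typical}
\begin{enumerate}
\item The components with $d=1$ are semi-simple, and their simple objects are the typical modules. In particular, typical modules are projective.
\item A module with no integral weight is semi-simple.
\item If $\alpha,\beta\in\Cp$ and $\alpha+\beta\notin\Z$, then $V_\alpha\otimes V_\beta\simeq\bigoplus_{k=0}^{r-1}V_{\alpha+\beta+r-1-2k}$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{T:equiv}, a component with $d=1$ is equivalent to graded vector spaces. Its simple objects are the modules whose weights fill one chamber, with multiplicity one. By \eqref{E:d}, such a chamber consists of the $r$ weights between two walls $\alpha-r$ and $\alpha+r$, with $\alpha\in\Cp$. These are the weights of $V_\alpha$, and $C$ acts on $V_\alpha$ by $z_{\alpha+r}$, as one sees on the vector $v$. Every $\alpha\in\Cp$ occurs in this way, which proves (1).

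If $g$ is not integral then $d\le1$, which proves (2). So the module in (3) is a sum of typical modules. Their characters $X^\gamma[r]_X$ are linearly independent, and $\chi(V_\alpha\otimes V_\beta)=X^{\alpha+\beta}[r]_X^2$ gives the decomposition.
\end{proof}

\subsection{The modules $P_i$}
When $d=2$, exactly one wall lies in $\{1,\dots,r-1\}$; call it $i+1$. So the components with $d=2$ are
\[
\blk_i=\cat_{i+2\Z,\,c_i},\qquad c_i=z_{i+1},\qquad 0\le i\le r-2.
\]
Throughout, $j$ stands for $r-2-i$, so that $c_j=-c_i$. Put $i_n=i$ for $n$ even and $i_n=j$ for $n$ odd. The walls of $\blk_i$ form the set $\pm(i+1)+2r\Z$, and we number its chambers by
\[
R_n=nr+\{-i_n,\,-i_n+2,\,\dots,\,i_n\}.
\]
Let $\Theta_i$ be the corresponding equivalence, and define
\[
S_i=\Theta_i(\C),\qquad P_i=\Theta_i(\Lambda).
\]
Then $S_i$ is the simple module with highest weight $i$. We also put $P_{r-1}=V_0$, and $P_i^k=\C^H_{kr}\otimes P_i$ for $0\le i\le r-1$ and $k\in\Z$.

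\begin{lemma}\label{L:shift}
For $i\le r-2$ we have $\C^H_{kr}\otimes\Theta_i(M)=\Theta_{i_k}(M\sh k)$, on objects and on morphisms. In particular $P_i^k=\Theta_{i_k}(\Lambda\sh k)$.
\end{lemma}

\begin{proof}
It suffices to treat $k=1$. Adding $r$ carries the chamber $R_n$ of $\blk_i$ to the chamber $R_{n+1}$ of $\blk_j$. Replacing $(n,c,\mu)$ by $(n+1,-c,\mu+r)$ changes the signs of $x$, $c$, $z_\mu$ and $(-1)^n$. So in \eqref{E:Theta} it preserves $E$ and negates $F$, exactly as tensoring with $\C^H_r$ does.
\end{proof}

\begin{theo}\label{T:proj}
\begin{enumerate}
\item Up to isomorphism, the simple objects of $\cat$ are the typical modules and the modules $\C^H_{kr}\otimes S_i$, for $0\le i\le r-2$ and $k\in\Z$. For such $i$ and $k$, the projective cover of $\C^H_{kr}\otimes S_i$ is $P_i^k$. It has dimension $2r$, and
\[
\chi(P_i^k)=X^{kr}\big(2[i+1]_X+(X^r+X^{-r})[j+1]_X\big).
\]
\item Up to isomorphism, the indecomposable projective objects of $\cat$ are the $V_\alpha$ with $\alpha\notin\Z$ and the $P_i^k$ with $0\le i\le r-1$ and $k\in\Z$.
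\item The modules in each of these two lists have distinct highest weights. An indecomposable projective module with highest weight $(k+2)r-i-2$, where $0\le i\le r-1$, is isomorphic to $P_i^k$ and to $P_i\otimes\C^H_{kr}$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{T:typical} deals with the components with $d=1$; recall that $V_{kr}\simeq P^k_{r-1}$. For the components $\blk_i$, apply Theorem \ref{T:equiv} and Lemmas \ref{L:free} and \ref{L:shift}. The character is read from the dimensions $1,2,1$ of $\Lambda$ in degrees $-1,0,1$. This proves (1) and (2).

The highest weights of $V_\alpha$, $\C^H_{kr}\otimes S_i$ and $P_i^k$ are $\alpha+r-1$, $kr+i$ and $(k+2)r-i-2$. In each list they are distinct. Finally, $-\otimes\C^H_{kr}$ is an autoequivalence of $\cat$. So $P_i\otimes\C^H_{kr}$ is indecomposable and projective, and it has the same highest weight as $P_i^k$.
\end{proof}

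\begin{rem}
The arXiv text of \cite[Proposition 6.2]{CGP} gives this highest weight as $(k+1)r-i-2$. This is a misprint: the top weight of $P_i$ is $r+j=2r-i-2$ there as well.
\end{rem}

The next proposition shows that $P_i$ is the module so named in \cite{CGP}, by recovering the formulas that define it there. It plays no role in the proofs of the theorems. Let $i\le r-2$ and $\gamma_{n,k}=[k][n-k+1]$. Let $\w$ be the element $1\in\Lambda_0=P_i(i)$, and put
\begin{align*}
\w^H_{i-2k}&=F^k\w,&\w^S_{i-2k}&=F^{k+1}E\w&&(0\le k\le i),\\
\w^R_{r-j+2k}&=E^{k+1}\w,&\w^L_{j-r-2k}&=F^{i+1+k}\w&&(0\le k\le j).
\end{align*}

\begin{prop}\label{P:basis}
These vectors form a basis of $P_i$, each having its subscript as weight. The part of the action not contained in their definition is
\begin{gather*}
E\w^H_{i-2k}=\gamma_{i,k}\w^H_{i-2k+2}+\w^S_{i-2k+2},\qquad E\w^S_{i-2k}=\gamma_{i,k}\w^S_{i-2k+2},\\
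F\w^R_{r-j+2k}=-\gamma_{j,k}\w^R_{r-j+2k-2},\qquad E\w^L_{j-r-2k}=-\gamma_{j,k}\w^L_{j-r-2k+2},\\
E\w^L_{j-r}=\w^S_{-i},\qquad E\w^R_{r+j}=E\w^S_i=F\w^S_{-i}=F\w^L_{-j-r}=0,
\end{gather*}
where $k\ge1$. For $V\in\cat$, evaluation at $\w$ identifies $\Hom_\cat(P_i,V)$ with the space of dominant vectors $\{v\in V(i):(FE)^2v=0\}$. So the same formulas hold with any dominant vector in place of $\w$.
\end{prop}

\begin{proof}
By \eqref{E:z}, $c_i-z_\mu$ equals $\gamma_{i,k}$ on the edge $\mu=i-2k+1$, and $-\gamma_{j,k}$ on the edges $\mu=\pm(r-j+2k-1)$. From \eqref{E:Theta} we get $\w^R_{r-j}=e$, $\w^S_i=ef$ and $\w^L_{j-r}=[i]!^2f$. As $E$ and $F$ are bijective inside the chambers, the vectors form a basis. The operator $x=C-c_i$ sends $\w^H_\lambda$ to $\w^S_\lambda$ and kills the other basis vectors. The first five formulas are now instances of \eqref{E:edge}. The remaining four say that $e\cdot e=e\cdot ef=f\cdot ef=f\cdot f=0$.

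Let $V'$ be the summand of $V$ in $\blk_i$. By Theorem \ref{T:equiv} and Lemma \ref{L:free}, $\Hom_\cat(P_i,V)=V'(i)$. On $V(i)$ we have $FE=C-c_i$. This operator has square zero on $V'(i)$, and is invertible on the part of $V(i)$ in the other components.
\end{proof}

\section{The algebra of projective modules}\label{S:alg}

\subsection{Morphisms}
The typical modules are simple and lie in semi-simple components. Their endomorphisms are therefore scalars, and there are no non-zero maps between one of them and a different indecomposable projective module. It remains to consider the $P_i^k$ with $i\le r-2$. For $u\in\Lambda$ of degree $k-m$, right multiplication by $u$ is a morphism $\Lambda\sh k\to\Lambda\sh m$. We write $\rho_u$ for its image under any of the functors $\Theta_i$.

\begin{prop}\label{P:maps}
For $0\le i,\ell\le r-2$ and $k,m\in\Z$,
\[
\Hom_\cat(P_i^k,P_\ell^m)=
\begin{cases}
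\C\rho_1\oplus\C\rho_{ef}&\text{if }(\ell,m)=(i,k),\\
\C\rho_f&\text{if }(\ell,m)=(j,k+1),\\
\C\rho_e&\text{if }(\ell,m)=(j,k-1),\\
0&\text{otherwise.}
\end{cases}
\]
Moreover $\rho_u\circ\rho_v=\rho_{vu}$ and $\Id_{\C^H_r}\otimes\rho_u=\rho_u$.
\end{prop}

\begin{proof}
By Lemma \ref{L:shift}, the two modules lie in the same component if and only if $\ell=i_{m-k}$. In that case the space of morphisms is $\Lambda\sh m_k=\Lambda_{k-m}$, by Theorem \ref{T:equiv} and Lemma \ref{L:free}. The composition rule is clear, and the last equality is Lemma \ref{L:shift} for morphisms.
\end{proof}

Evaluating at $\w$ shows that the maps of \cite[Proposition 7.1]{CGP} are $I_i=\rho_1$, $x_i=\rho_{ef}$, $\alpha_i^+=[j]!^2\rho_f$ and $\alpha_i^-=[i]!^{-2}\rho_e$.

\subsection{The algebras $\Alg_\nu$}
Let $s=2$ if $r$ is odd and $s=1$ if $r$ is even, and let $\sigma=\C^H_{sr}$. For $\nu\in\Z/2\Z$, consider the infinite dimensional module
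\[
\PP_\nu=\bigoplus_{\substack{0\le i\le r-1,\ k\in\Z\\ i+kr\equiv\nu\ (\mathrm{mod}\ 2)}}P_i^k,
\]
graded by $k$. The equalities $\sigma\otimes P_i^k=P_i^{k+s}$ make $v\mapsto1\otimes v$ a linear bijection of $\PP_\nu$. Let $\Alg_\nu=\End_\sigma(\PP_\nu)$ be the graded algebra of module endomorphisms that commute with this bijection.

Let $B$ be the exterior algebra on two generators $a_\pm$ of degrees $\pm1$. Let $A$ be the path algebra of the quiver with two vertices $p,p'$ and four arrows $a_\pm:p\to p'$ and $b_\pm:p'\to p$ of degrees $\pm1$, modulo the relations
\[
a_\pm b_\pm=b_\pm a_\pm=0,\qquad a_+b_-+a_-b_+=0,\qquad b_+a_-+b_-a_+=0.
\]
Paths are composed from right to left.

\begin{theo}\label{T:alg}
There are isomorphisms of graded algebras as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
&\Alg_{\bar0}&\Alg_{\bar1}\\ \hline
r\text{ odd}&A^{(r-1)/2}\times\C&A^{(r-1)/2}\times\C\\
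r\equiv2\pmod4&A^{(r-2)/4}\times B&A^{(r-2)/4}\times\C\\
r\equiv0\pmod4&A^{r/4}&A^{(r-4)/4}\times B\times\C
\end{array}
\]
\end{theo}

\begin{proof}
Let $J_\nu$ be the set of labels $i$ that occur in $\PP_\nu$. It is $\{0,\dots,r-1\}$ if $r$ is odd, and consists of the $i\equiv\nu\pmod2$ in this range if $r$ is even. In both cases, the summands of $\PP_\nu$ with a given label form one orbit under $\sigma$. An element of $\Alg_\nu$ amounts to an arbitrary morphism into $\PP_\nu$ from one summand in each orbit.

The label $r-1$, if it occurs, therefore contributes a factor $\C$. By Proposition \ref{P:maps}, each other label $i$ contributes four basis elements $\rho_u^{(i)}$, with $u\in\{1,e,f,ef\}$. Here $\rho_u^{(i)}$ acts as $\rho_u$ on every summand with label $i$, and as zero on the others. These elements involve only the labels $i$ and $j$. So there is one further factor for each orbit of the involution $i\mapsto j$ on $J_\nu\setminus\{r-1\}$.

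If $i=j$, the factor is $\Lambda^{\mathrm{op}}$, which is $B$ with $a_+=\rho_f^{(i)}$ and $a_-=\rho_e^{(i)}$. If $i\neq j$, the factor has dimension $8$. Since $e^2=f^2=ef+fe=0$, the assignment
\[
(p,\,a_+,\,a_-)\mapsto(\rho_1^{(i)},\,\rho_f^{(i)},\,\rho_e^{(i)}),\qquad
(p',\,b_+,\,b_-)\mapsto(\rho_1^{(j)},\,\rho_f^{(j)},\,\rho_e^{(j)})
\]
defines a graded homomorphism from $A$ onto it. The relations of $A$ allow us to permute the subscripts along a path, up to sign, and they kill any path with a repeated subscript. So $A$ is spanned by the eight elements $p,p',a_\pm,b_\pm,b_+a_-,a_+b_-$, and the homomorphism is bijective.

It remains to count orbits. If $r$ is odd, $J_\nu$ consists of $r-1$ and of $r-1$ other labels. If $r$ is even, $J_{\bar0}$ has $r/2$ labels and does not contain $r-1$, while $J_{\bar1}$ consists of $r-1$ and of $r/2-1$ other labels. The involution has at most one fixed point, so $B$ occurs exactly when $J_\nu\setminus\{r-1\}$ has odd cardinality. This gives the table.
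\end{proof}

\end{document}
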